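\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Hermitian codes with even rank distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X(n,q)$ be the space of $n\times n$ Hermitian matrices over $\F_{q^2}$, equipped with the rank metric. The largest size of a code in $X(n,q)$ with minimum distance at least $d$ is known for odd $d$, and for even $d$ it is known among additive codes. We treat arbitrary codes with even $d$. For all even $d$ with $4\le d<n$, we reduce Schmidt's linear programming bound by a factor of $3/5$ if $q=2$ and of $1-1/q$ if $q\ge3$. For even $d=n\ge4$, we improve the bounds of Ihringer and of Ihringer, Sin, and Xiang by a factor that is unbounded in $n$, which also gives new bounds for partial spreads in Hermitian polar spaces. For $d=2$, we construct codes that are larger than every additive code by a factor exponential in $n$.
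\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, say $q=p^t$, and let $X=X(n,q)$ be the $\F_q$-space of Hermitian matrices of order $n\ge 2$ over $\F_{q^2}$. A nonempty subset of $X$ is a \emph{$d$-code} if the difference of any two of its members is zero or has rank at least $d$, and it is \emph{additive} if it is closed under addition. Schmidt~\cite{Sch2018} proved that a $d$-code has at most $q^{n(n-d+1)}$ elements if it is additive or if $d$ is odd. He attained this bound by additive codes for most parameters, and Santonastaso and Zhou~\cite{SanZho2026} have recently done so for all parameters. What remains is the case of arbitrary codes with even $d$. Here the bound of~\cite[Theorem~2]{Sch2018} can be written as $\abs{Y}\le L(n,d)$, where
\begin{equation}
L(n,d)=q^{n(n-d+2)}\,\frac{1+q\theta}{q+1},\qquad
\theta=\frac{1-q^{2-d}+(-q)^{-n}}{(-q)^{n-d+2}}.   \label{eqn:L}
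\end{equation}
This bound comes from Delsarte's linear program~\cite{Del1973}, whose optimum has since been determined by Schmidt and Wei\ss~\cite{SchWei2025}. Better bounds are available for $d=n$, through the connection with partial spreads~\cite{DebKleMetSto2008},~\cite{Ihr2014},~\cite{IhrSinXia2018}, and those for $n=2$ extend to all $2$-codes. We know of no improvement for $4\le d<n$.
\par
In this paper, we improve the upper bounds for every even $d\ge 4$ and all $n$ and $q$. If $4\le d<n$, we show that every $d$-code $Y$ satisfies
\begin{equation}
\abs{Y}<\tfrac35\,L(n,d)\quad\text{for $q=2$},\qquad
\abs{Y}<\big(1-\tfrac1q\big)L(n,d)\quad\text{for $q\ge3$}.   \label{eqn:main}
\end{equation}
The new ingredient is a quadratic inequality between two entries of the dual inner distribution. If $d=n$, we use a rank argument in characteristic $p$ to show that
\[
\abs{Y}<q^{2n}\bigg(\frac{3}{\pi n(p^2-1)}\bigg)^{t/2}.
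\]
For even $n\ge4$, this gains a factor of at least $(\sqrt{\pi n}/3)^t$ over the bound of Ihringer, Sin, and Xiang~\cite{IhrSinXia2018}. For $d=2$, we give a better upper bound when $q=2$, and for every $q$ we give codes whose size exceeds the additive bound $q^{n(n-1)}$ by a factor exponential in $n$. In the families known before~\cite{GowLavSheVan2014},~\cite{Sch2018},~\cite{CosMarPav2020}, the additive bound is exceeded by a factor of less than $3/2$.
\par
These results do not determine the order of magnitude of the largest codes. In particular, for $4\le d<n$ the gain in~\eqref{eqn:main} is a constant factor, and we do not know whether the additive bound can be exceeded in this range.


\section{Distributions in the Hermitian scheme}

We collect what we need from the association scheme on $X$ and refer to~\cite{Sch2018} for more background. Write $A^*$ for the conjugate transpose of a matrix $A$ and $X_k$ for the set of matrices of rank $k$ in $X$. The members of $X_1$ are the matrices $\alpha vv^*$, where $\alpha\in\F_q^*$ and $v$ is a nonzero column vector. Hence, for $B,C\in X_1$, either $C\in\F_q^*B$ or $B+C\in X_2$.
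\par
Each $D\in X_2$ equals $B+C$ for exactly $q(q-1)$ ordered pairs $(B,C)$ of matrices in $X_1$. To see this, note that the column spaces of $B$ and $C$ lie in that of $D$, so that we may take $n=2$. Then
\[
\det(D-\alpha vv^*)=(1-\alpha\,v^*D^{-1}v)\det D,
\]
and $v^*D^{-1}v\ne0$ for exactly $q^2-q$ of the $q^2+1$ projective points $[v]$. Each of these points gives one matrix $B$.
\par
Fix a nontrivial additive character $\chi$ of $\F_q$ and put $\langle A,B\rangle=\chi(\tr(AB))$ for $A,B\in X$. For a nonempty subset $Y$ of $X$, define
\[
c(B)=\frac1{\abs{Y}}\sum_{A\in Y}\langle A,B\rangle
\qquad\text{and}\qquad
a_k=\sum_{B\in X_k}\abs{c(B)}^2.
\]
Thus $a_0=1$, and the numbers $\abs{Y}a_k$ form the dual inner distribution of $Y$. From now on we write $b=-q$ and
\[
{r\brack \ell}=\prod_{i=1}^\ell\frac{b^{r-i+1}-1}{b^i-1}.
\]
For $0\le\ell\le r$, this number has sign $(-1)^{\ell(r-\ell)}$. It is shown in the proof of~\cite[Theorem~1]{Sch2018} that, if $Y$ is a $d$-code and $n-d+1\le j\le n$, then
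\begin{equation}
\sum_{k=0}^j{n-k\brack n-j}a_k=(-1)^{(n+1)j}{n\brack j}\frac{q^{nj}}{\abs{Y}}.   \label{eqn:moments}
\end{equation}
\par
Now let $Y$ be a $d$-code with $d$ even. Put $m=n-d$ and
\[
S=\frac{q^{n(m+2)}}{\abs{Y}},\qquad
u_k={n-k\brack d-2}\bigg/{n\brack d-2},\qquad
\beta_k=u_ka_k
\]
for $0\le k\le m+2$. Since $d$ is even, we have $u_k>0$ and so $\beta_k\ge0$. Also $\beta_0=1$ and
\begin{equation}
u_1=\frac{b^{m+2}-1}{b^n-1},\qquad
\frac{u_1^2}{u_2}=\frac{b^{m+2}-1}{b^{m+1}-1}\cdot\frac{b^{n-1}-1}{b^n-1}.   \label{eqn:u}
\end{equation}
Because $m$ and $n$ have the same parity, the cases $j=m+2$ and $j=m+1$ of~\eqref{eqn:moments} read
\[
\sum_{k=0}^{m+2}\beta_k=S
\qquad\text{and}\qquad
\sum_{k=0}^{m+2}\frac{b^{m+2-k}-1}{b^{m+2}-1}\,\beta_k=-b^{-n}S.
\]
With $\theta$ as in~\eqref{eqn:L}, they are equivalent to
\begin{equation}
\sum_{k=0}^{m+2}\beta_k=S
\qquad\text{and}\qquad
\sum_{k=0}^{m+2}b^{-k}\beta_k=\theta S.   \label{eqn:two}
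\end{equation}
Adding $q$ times the second identity to the first gives
\begin{equation}
\frac{L(n,d)}{\abs{Y}}=\frac{(1+q\theta)S}{q+1}
=1+\frac{\beta_2}{q}+\sum_{k=3}^{m+2}\frac{1-b^{1-k}}{q+1}\,\beta_k.   \label{eqn:slack}
\end{equation}
This recovers Schmidt's bound. It also shows that a code can only come close to that bound if $\beta_2,\beta_3,\dots$ are all small.


\section{Bounds for codes in $X(n,q)$}

The following lemma shows that $a_2$ cannot be small when $a_1$ is large. It is a constraint on triples of elements of $Y$, in the spirit of Schrijver's bound for binary codes~\cite{Schr2005}. Such constraints have also been applied to sum-rank-metric codes~\cite{AbiKhrPolZul2026}.
\begin{lemma}
\label{lem:quadratic}
For every nonempty subset $Y$ of $X(n,q)$, we have
\[
a_1\le q-1+\sqrt{q(q-1)\,a_2}.
\]
\end{lemma}
\begin{proof}
For $A\in X$, let
\[
g(A)=\sum_{B\in X_1}\overline{c(B)}\,\langle A,B\rangle.
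\]
This function is real, since $X_1=-X_1$, and its mean over $Y$ is $a_1$. Hence
\[
a_1^2\le\frac1{\abs{Y}}\sum_{A\in Y}g(A)^2=\sum_{B,C\in X_1}\overline{c(B)}\;\overline{c(C)}\;c(B+C).
\]
Fix $\alpha\in\F_q^*$. Since $\abs{c(B+C)}\le1$, the terms with $C=\alpha B$ contribute at most
\[
\sum_{B\in X_1}\abs{c(B)}\,\abs{c(\alpha B)}\le a_1
\]
in absolute value. The remaining pairs $(B,C)$ form a set $\Pi$ on which $B+C$ takes each value in $X_2$ exactly $q(q-1)$ times. By the Cauchy--Schwarz inequality, these pairs contribute at most
\[
\bigg(\sum_{\Pi}\abs{c(B)}^2\abs{c(C)}^2\bigg)^{1/2}\bigg(\sum_{\Pi}\abs{c(B+C)}^2\bigg)^{1/2}\le a_1\sqrt{q(q-1)\,a_2}.
\]
Therefore $a_1^2\le (q-1)a_1+a_1\sqrt{q(q-1)a_2}$, and the lemma follows.
\end{proof}
\par
For a $d$-code with $d$ even, we shall use Lemma~\ref{lem:quadratic} in the form
\begin{equation}
\beta_1\le s+\kappa\sqrt{\beta_2},\quad\text{where}\quad s=(q-1)u_1,\quad \kappa=\sqrt{q(q-1)u_1^2/u_2}.   \label{eqn:upper}
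\end{equation}
We can now prove our main result.
\begin{theorem}
\label{thm:main}
Let $d$ be an even integer with $4\le d<n$ and let $Y$ be a $d$-code in $X(n,q)$. Then
\[
\abs{Y}<
\begin{cases}
\frac35\,L(n,d) & \text{for $q=2$},\\[.5ex]
\big(1-\frac1q\big)L(n,d) & \text{for $q\ge3$}.
\end{cases}
\]
\end{theorem}
\begin{proof}
We first record some estimates that follow from~\eqref{eqn:L} and~\eqref{eqn:u}. If $n$ is even, then $m\ge2$ and
\begin{equation}
0<\theta<q^{-4},\qquad s<\frac1q-\frac1{q^2},\qquad \frac{u_1^2}{u_2}\le1.   \label{eqn:even}
\end{equation}
The last inequality holds since $(q^j-1)/(q^{j-1}+1)$ increases with $j$. If $n$ is odd, then $n\ge5$. With $\varepsilon=q^{-m-2}\le q^{-3}$, we then have $u_1<q^{-2}(1+\varepsilon)$ and
\begin{equation}
-\varepsilon<\theta\le-(1-q^{-2}-q^{-5})\,\varepsilon,\qquad s<\frac1q,\qquad \frac{u_1^2}{u_2}<\frac{1+\varepsilon}{1-q\varepsilon}.   \label{eqn:odd}
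\end{equation}
In both cases, $-q^{-3}<\theta<q^{-4}$.
\par
Put $\tau=4/3$ for $q=2$ and $\tau=q/(q-1)$ for $q\ge3$. The theorem asserts that $L(n,d)/\abs{Y}>1+\tau/q$. Suppose that this is false, and write $\rho=\sum_{k=3}^{m+2}\beta_k$. Since $b^{1-k}\le q^{-2}$ for $k\ge3$, we find from~\eqref{eqn:slack} that
\begin{equation}
\beta_2+\frac{q-1}{q}\,\rho\le\tau.   \label{eqn:small}
\end{equation}
By~\eqref{eqn:two} we have $\sum_k(b^{-k}-\theta)\beta_k=0$. Multiply this by $q$ and use $b^{-k}\ge-q^{-3}$ for $k\ge3$ to obtain
\[
(1+q\theta)\beta_1\ge q(1-\theta)+(q^{-1}-q\theta)\beta_2-(q^{-2}+q\theta)\rho.
\]
As $q^{-2}+q\theta$ is positive, we may replace $\rho$ by its upper bound $q(\tau-\beta_2)/(q-1)$ from~\eqref{eqn:small}. Using the identity
\[
(q^{-1}-q\theta)+\frac{q}{q-1}(q^{-2}+q\theta)=\frac{1+q\theta}{q-1},
\]
we arrive at
\begin{equation}
\beta_1\ge\lambda-\frac{\tau-\beta_2}{q-1},\quad\text{where}\quad
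\lambda=\frac{q+\tau/q-q(1+\tau)\theta}{1+q\theta}.   \label{eqn:lower}
\end{equation}
Note that $\lambda$ is a decreasing function of $\theta$. We show that~\eqref{eqn:lower} contradicts~\eqref{eqn:upper}.
\par
First let $q=2$. If $n$ is even, then $\theta<1/16$ gives $\lambda>19/9$, and so $\beta_1>7/9+\beta_2$ by~\eqref{eqn:lower}. However,~\eqref{eqn:upper} and~\eqref{eqn:even} give
\[
\beta_1<\tfrac14+\sqrt{2\beta_2}\le\tfrac34+\beta_2.
\]
If $n$ is odd, then $\theta<0$ gives $\lambda>8/3$, and so $\beta_1>4/3+\beta_2$. However,~\eqref{eqn:upper} and~\eqref{eqn:odd} give
\[
\beta_1<\tfrac12+\sqrt{3\beta_2}\le\tfrac54+\beta_2.
\]
Both cases are therefore impossible.
\par
Now let $q\ge3$, so that $\kappa^2\tau=q^2u_1^2/u_2$. Put $\omega=q$ if $n$ is even and $\omega=q+\frac34q^2\varepsilon$ if $n$ is odd. We claim that
\begin{equation}
\kappa\sqrt\tau\le\omega\qquad\text{and}\qquad\lambda>s+\omega.   \label{eqn:claim}
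\end{equation}
For even $n$, the first inequality is immediate from~\eqref{eqn:even}. Moreover
\[
\lambda>\frac{q+\frac1{q-1}-(1+\tau)q^{-3}}{1+q^{-3}}>q+\frac1{q-1}-\frac1{q^2}-\frac{2}{q^2(q-1)},
\]
and hence
\[
\lambda-s>q+\frac{q-2}{q^2(q-1)}>\omega.
\]
For odd $n$, we use~\eqref{eqn:odd} and $q\varepsilon\le q^{-2}$ to find that
\[
\kappa\sqrt\tau<q\bigg(1+\frac{(q+1)\varepsilon}{1-q\varepsilon}\bigg)^{1/2}\le q+\frac{q^3\varepsilon}{2(q-1)}\le\omega.
\]
Since $q\ge3$, we also have $\theta\le-\frac78\varepsilon$, and so
\[
\lambda>\frac{q+\frac1{q-1}}{1-\frac78q\varepsilon}>q+\frac1{q-1}+\tfrac78q^2\varepsilon>s+\omega.
\]
This proves~\eqref{eqn:claim}.
\par
Write $\beta_2=(1-y)\tau$, where $0\le y\le1$ by~\eqref{eqn:small}. From~\eqref{eqn:upper} and~\eqref{eqn:claim} we obtain
\[
\beta_1\le s+\omega\sqrt{1-y}\le s+\omega-\tfrac12\omega y\le s+\omega-\tfrac32y.
\]
On the other hand $\tau/(q-1)\le3/4$, so that~\eqref{eqn:lower} and~\eqref{eqn:claim} give $\beta_1>s+\omega-\frac34y$. This is the desired contradiction.
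\end{proof}
\par
For example, the bound for a $4$-code in $X(5,2)$ drops from $8960$ to $5375$.
\par
For $q=2$, the same lemma gives smaller constants when $d$ and $n-d$ are large, and it also applies to $d=2$. The constants in the next theorem should be compared with the constant $1/3$ in~\eqref{eqn:L}.
\begin{theorem}
\label{thm:binary}
Every $2$-code $Y$ in $X(n,2)$ satisfies
\[
\abs{Y}\le\tfrac29\,(1+2^{3-2n})\,2^{n^2}.
\]
If $d$ is even and both $d$ and $n-d$ tend to infinity, then every $d$-code $Y$ in $X(n,2)$ satisfies
\[
\abs{Y}\le\big(\tfrac2{15}+o(1)\big)\,2^{n(n-d+2)}.
\]
\end{theorem}
\begin{proof}
Let $Y$ be a $d$-code with $d$ even. Since $1+8b^{-k}\ge0$ for $k\ge3$, we deduce from~\eqref{eqn:two} and~\eqref{eqn:upper} that
\[
(1+8\theta)S\ge9-3\beta_1+3\beta_2\ge9-3s-3\kappa\sqrt{\beta_2}+3\beta_2\ge9-3s-\tfrac34\kappa^2.
\]
For $d=2$, we have $\theta=4^{-n}$, $s=1$, and $\kappa^2=2$, which gives the first bound. If $d$ and $n-d$ tend to infinity, then $\theta\to0$, $s\to0$, and $\kappa^2\to2$ by~\eqref{eqn:L} and~\eqref{eqn:u}, which gives the second bound.
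\end{proof}
\par
The $2$-codes in $X(2,q)$ have size at most $q(q^2+1)/2$ by a result of De~Beule, Klein, Metsch, and Storme~\cite{DebKleMetSto2008}. Partitioning $X(n,q)$ into cosets of a copy of $X(2,q)$ shows that a $2$-code in $X(n,q)$ has size at most $(q^2+1)q^{n^2-3}/2$, which is already less than $L(n,2)$. For $q=2$ and $n\ge3$, Theorem~\ref{thm:binary} is stronger. For instance, for $2$-codes in $X(3,2)$ the three bounds are $176$, $160$, and $128$, in decreasing order.
\par
We turn to the case $d=n$. Let $N(p,n)$ be the coefficient of $x^{n(p-1)}$ in the polynomial $(1+x+\dots+x^{p-1})^{2n}$. We follow Ihringer, Sin, and Xiang~\cite{IhrSinXia2018} in bounding the rank of a matrix in characteristic $p$ and reducing to the prime case. The difference is that we factor this matrix through a space of dimension $N(p,n)$.
\begin{theorem}
\label{thm:spread}
Let $q=p^t$. Every $n$-code $Y$ in $X(n,q)$ satisfies
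\[
\abs{Y}\le N(p,n)^t<q^{2n}\bigg(\frac{3}{\pi n(p^2-1)}\bigg)^{t/2}.
\]
\end{theorem}
\begin{proof}
We work in the graded algebra
\[
R=\F_{q^2}[x_1,\dots,x_n,y_1,\dots,y_n]/(x_1^p,\dots,x_n^p,y_1^p,\dots,y_n^p).
\]
Its component of degree $n(p-1)$ has dimension $N(p,n)$, and its component of degree $2n(p-1)$ is spanned by $\mu=\prod_i(x_iy_i)^{p-1}$. For $A\in Y$ and for an extra symbol $\infty$, define
\[
P_A=\prod_{i=1}^n\bigg(y_i-\sum_{j=1}^nA_{ij}x_j\bigg)^{p-1}
\qquad\text{and}\qquad
P_\infty=\prod_{i=1}^nx_i^{p-1}.
\]
Let $M$ be the matrix with rows and columns indexed by $Y\cup\{\infty\}$ that is given by $P_AP_B=M_{A,B}\,\mu$. Then $M$ is a Gram matrix for a bilinear form on a space of dimension $N(p,n)$, and so $\rank M\le N(p,n)$. By Lemma~\ref{lem:determinant} in the appendix, for $A,B\in Y$ we have
\[
M_{A,B}=\det(A-B)^{p-1},\qquad M_{A,\infty}=M_{\infty,A}=1,\qquad M_{\infty,\infty}=0.
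\]
\par
Let $M_i$ be obtained from $M$ by raising each entry to the power $p^i$. This does not change the rank. The entrywise product of $M_0,\dots,M_{t-1}$ is a submatrix of their Kronecker product and thus has rank at most $N(p,n)^t$. Its entry at $(A,B)\in Y\times Y$ is $\det(A-B)^{q-1}$, which equals $1$ for $A\ne B$ because the determinant of a nonsingular Hermitian matrix lies in $\F_q^*$. The entrywise product is therefore the matrix $J-I$ of order $\abs{Y}+1$, where $J$ is the all-ones matrix. This matrix has rank at least $\abs{Y}$, which proves the first inequality.
\par
Mattner and Roos~\cite{MatRoo2008} proved that a sum of $r\ge3$ independent random variables, each uniform on $\{0,1,\dots,\ell-1\}$ with $\ell\ge2$, takes every value with probability less than $\sqrt{6/(\pi(\ell^2-1)r)}$. The second inequality is the case $r=2n$ and $\ell=p$.
\end{proof}
\par
For even $n\ge4$, the best previous bounds for an $n$-code are
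\[
\frac{q^{2n}-1}{q+1}\qquad\text{and}\qquad\bigg(\frac{p^{2n}+p}{p+1}\bigg)^t,
\]
due to Ihringer~\cite{Ihr2014} and to Ihringer, Sin, and Xiang~\cite{IhrSinXia2018}, respectively. Since $p+1\le3(p-1)$, Theorem~\ref{thm:spread} gives
\[
\abs{Y}<\bigg(\frac{3}{\sqrt{\pi n}}\cdot\frac{p^{2n}}{p+1}\bigg)^t,
\]
which is smaller than both of them for all $n\ge4$ and all $q$. For $n=4$ and $q=2,3,4$, the previous bounds $85$, $1640$, $7396$ become $70$, $1107$, $4900$.
\par
By~\cite[Lemma~1]{GowLavSheVan2014}, the maximum size of a partial spread in the Hermitian polar space $H(2n-1,q^2)$ is one more than that of an $n$-code in $X(n,q)$. Such a partial spread therefore has at most $N(p,n)^t+1$ elements. It was suggested in~\cite{IhrSinXia2018} that the exact $p$-rank of the disjointness matrix of generators, which is the dimension of a simple module by a theorem of Sin~\cite{Sin2012}, should give much better bounds. That rank is given in~\cite{IhrSinXia2018} for $n=2$ and $n=3$, where it agrees with $N(p,n)^t$. In particular, Theorem~\ref{thm:spread} is not new for $n=2$.


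\section{Constructions}

In this section, we show that the additive bound for $2$-codes is too small by an exponential factor. The first construction is an elementary way of multiplying the gains of small codes. Its input is a $2$-code in $X(2,q)$ of size $(3q^2-q)/2$. Such a code exists for every $q$ by a result of Cossidente, Marino, and Pavese~\cite{CosMarPav2020}, which builds on work of Aguglia, Cossidente, and Ebert~\cite{AguCosEbe2003}; for $q=2$, see also~\cite[Theorem~6]{Sch2018}.
\begin{theorem}
\label{thm:product}
For every $n$ and $q$, there is a $2$-code in $X(n,q)$ of size
\[
\bigg(\frac{3q-1}{2q}\bigg)^{\lfloor n/2\rfloor}q^{n(n-1)}.
\]
\end{theorem}
\begin{proof}
Let $Z$ be a $2$-code in $X(2,q)$ of size $(3q^2-q)/2$ and put $h=\lfloor n/2\rfloor$. Divide the diagonal of an $n\times n$ matrix into $h$ blocks of order $2$, followed by one block of order $1$ if $n$ is odd. Let $Y$ consist of all matrices in $X$ whose diagonal blocks of order $2$ belong to $Z$ and whose diagonal block of order $1$, if present, is zero. Then $\abs{Y}=q^{n^2-n-2h}\abs{Z}^h$, as required. If $A,B\in Y$, then no diagonal block of $A-B$ has rank $1$. A matrix $\alpha vv^*$ in $X_1$ does have such a block, namely any block that meets the support of $v$. Hence $Y$ is a $2$-code.
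\end{proof}
\par
For $q=2$, Theorem~\ref{thm:product} gives codes of size roughly $2^{n^2-0.84n}$. We obtain a better exponent by observing that the graph on $X(n,2)$ defined by rank distance $1$ is vector $3$-colourable. This allows us to apply the random rounding method of Karger, Motwani, and Sudan~\cite{KarMotSud1998}, whose short argument we include.
\begin{theorem}
\label{thm:rounding}
For every $n$, there is a $2$-code in $X(n,2)$ of size at least
\[
\frac{2^{n^2-2n/3}}{5\sqrt n}.
\]
\end{theorem}
\begin{proof}
For $A\in X$, let $e_A$ be the real unit vector with entries $2^{-n}(-1)^{z^*Az}$, indexed by $z\in\F_4^n$. Call $A$ and $B$ adjacent if $A-B=vv^*$ for a nonzero vector $v$, that is, if $A-B$ has rank $1$. In this case $z^*(A-B)z$ vanishes for exactly a quarter of all $z$. Hence $e_A\cdot e_B=-1/2$, and $e_A+e_B$ is again a unit vector. Each matrix is adjacent to $(4^n-1)/3$ others.
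\par
Define $r>0$ by $e^{3r^2/2}=4^n$. Let $w$ be a standard Gaussian vector and let
\[
W=\{A\in X:w\cdot e_A\ge r\}.
\]
Write $\Psi(x)$ for the probability that a standard Gaussian variable is at least $x$. A given matrix lies in $W$ with probability $\Psi(r)$, and two adjacent matrices both lie in $W$ with probability at most $\Psi(2r)$. The function
\[
e^{x^2/2}\Psi(x)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-xy-y^2/2}\,dy
\]
is decreasing, and so $\Psi(2r)\le4^{-n}\Psi(r)$. The expected number of unordered adjacent pairs in $W$ is therefore at most $\abs{X}\Psi(r)/6$. After deleting one matrix from each such pair, we are left with a $2$-code whose expected size is at least
\[
\tfrac56\abs{X}\,\Psi(r)\ge\frac56\cdot\frac{2^{n^2}e^{-r^2/2}}{\sqrt{2\pi}\,(r+1/r)},
\]
by the standard lower bound for $\Psi$. Now $e^{-r^2/2}=2^{-2n/3}$. Since $n\ge2$, we also have $9/5<r^2<n$, and hence $r+1/r<\frac{14}9\sqrt n$. The theorem follows because $\frac56\cdot\frac9{14}>\frac15\sqrt{2\pi}$.
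\end{proof}
\par
Together with Theorem~\ref{thm:binary}, this shows that the density of a largest $2$-code in $X(n,2)$ lies between $2^{-2n/3}/(5\sqrt n)$ and $2/9+o(1)$, whereas additive $2$-codes have density at most $2^{-n}$. We do not know whether this density tends to zero.


\appendix

\section{A determinant identity}

We prove the identity used in the proof of Theorem~\ref{thm:spread}. It is a classical property of truncated polynomial rings and is closely related to a formula of Glynn~\cite{Gly1998}.
\begin{lemma}
\label{lem:determinant}
Let $K$ be a field of characteristic $p$ and let $C$ be an $r\times r$ matrix over $K$. In the algebra $K[z_1,\dots,z_r]/(z_1^p,\dots,z_r^p)$, we have
\[
\prod_{i=1}^r\bigg(\sum_{j=1}^rC_{ij}z_j\bigg)^{p-1}=\det(C)^{p-1}\prod_{i=1}^rz_i^{p-1}.
\]
\end{lemma}
\begin{proof}
The $p$-th power of every linear form vanishes in this algebra, so the substitution $z_i\mapsto\sum_jC_{ij}z_j$ defines a graded endomorphism. The component of degree $r(p-1)$ is spanned by $\prod_iz_i^{p-1}$. The endomorphism therefore acts on it by a scalar $\delta(C)$, and $\delta(CC')=\delta(C)\delta(C')$ for all $C$ and $C'$. If $C$ is diagonal, then $\delta(C)=\det(C)^{p-1}$. If $C$ is an elementary transvection, then $\delta(C)=1$, since
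\[
(z_i+\alpha z_j)^{p-1}z_j^{p-1}=z_i^{p-1}z_j^{p-1}
\]
for $i\ne j$ and $\alpha\in K$. Every square matrix is a product of elementary transvections and a diagonal matrix, and so $\delta(C)=\det(C)^{p-1}$ in general.
\end{proof}


\end{document}
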